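\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\aU}{\mathbb{U}}
\newcommand{\aD}{\mathbb{D}}
\newcommand{\aP}{\mathbb{P}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\st}{st}

\title{Permutree sorting along decreasing runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ and $D$ be disjoint subsets of $\{2,\dots,n-1\}$. V.~Pilaud, V.~Pons and D.~Tamayo Jim\'enez proved that a permutation has no subword $jki$ with $j\in U$ and no subword $kij$ with $j\in D$ (where $i<j<k$) exactly when one of its reduced words is accepted by a certain intersection of automata. We derive this theorem from two short lemmas: the state of each automaton can be read off a single entry of the permutation, and each nontrivial decreasing run has two neighboring entries that can be exchanged without creating a forbidden subword. The same argument settles the case where $U$ and $D$ overlap.
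\end{abstract}

\maketitle

\section{Introduction}

Every class of a lattice congruence of the weak order on $\fS_n$ has a unique minimal permutation~\cite{Rea04}, and one would like to recognize these permutations. For the Tamari lattice, they are the stack-sortable permutations of D.~Knuth~\cite[Sect.~2.2.1]{Knu}. For the Cambrian lattices, N.~Reading described them both by forbidden subwords and by the shape of a special reduced word, the $c$-sorting word~\cite{Rea06,Rea07a,Rea07b}. Both examples belong to the family of permutree congruences of V.~Pilaud and V.~Pons~\cite{PP}. Such a congruence is given by two subsets $U$ and $D$ of $\{2,\dots,n-1\}$, and its minimal permutations are those whose one-line notation contains
\begin{enumerate}[(i)]
\item no subword $jki$ with $i<j<k$ and $j\in U$, and
\item no subword $kij$ with $i<j<k$ and $j\in D$.
\end{enumerate}
We call these subwords \defn{forbidden} and these permutations \defn{$(U,D)$-minimal}. This will be our definition, so that no lattice theory is needed below.

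To describe the same permutations by reduced words, V.~Pilaud, V.~Pons and D.~Tamayo Jim\'enez~\cite{PPT} attached to each $j\in\{2,\dots,n-1\}$ two automata $\aU(j)$ and $\aD(j)$, recalled in Section~\ref{subsec:definitions}. They first treated one automaton at a time.

\begin{theorem}[{\cite[Thm.~1]{PPT}}]\label{thm:single}
Let $2\le j\le n-1$. A permutation of $\fS_n$ has a reduced word accepted by $\aU(j)$ (resp.~$\aD(j)$) if and only if it has no subword $jki$ (resp.~$kij$) with $i<j<k$.
\end{theorem}

Their main result is that one word can serve for many automata at once. Write $\aP(U,D)$ for the intersection of the $\aU(j)$ with $j\in U$ and the $\aD(j)$ with $j\in D$: it accepts a word when all of them do.

\begin{theorem}[{\cite[Thm.~2]{PPT}}]\label{thm:main}
If $U,D\subseteq\{2,\dots,n-1\}$ are disjoint and $\pi\in\fS_n$, then these two properties are equivalent:
\begin{itemize}
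\item some reduced word for $\pi$ is accepted by $\aP(U,D)$,
\item $\pi$ is $(U,D)$-minimal.
\end{itemize}
\end{theorem}

The proof in~\cite{PPT} removes letters from the left of the word. This changes the values in the permutation, and with them the automata and the forbidden subwords. It takes three lemmas on left multiplication, an induction for Theorem~\ref{thm:single}, another one to locate the final states, and a last one for Theorem~\ref{thm:main}, in which $U$ and $D$ vary. The result is also presented in~\cite[Chap.~4]{Tam}, which is based on~\cite{PPT}, and is surveyed in~\cite[Sect.~7.7]{Pon}. We know of no other proof.

The purpose of this note is to give a shorter proof, by removing letters from the right. The sets $U$ and $D$ then stay fixed, and Theorem~\ref{thm:single} becomes the special case $|U|+|D|=1$ instead of a preliminary step. There are two ingredients. The first one, proved in Section~\ref{sec:automata}, eliminates the automata from the problem.

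\begin{proposition}\label{prop:prefixes}
For any $U,D\subseteq\{2,\dots,n-1\}$, a reduced word is accepted by $\aP(U,D)$ if and only if all its prefixes represent $(U,D)$-minimal permutations.
\end{proposition}

This description is announced, for disjoint sets, in the abstract of~\cite{PPT}, and its direct implication follows from Theorem~\ref{thm:single} since the accepted words are closed under prefixes~\cite[Sect.~3.1]{PPT}. Here we prove it first and directly, by saying what the states mean. The second ingredient, which is the main point of this note, is a local rule that undoes a descent of a $(U,D)$-minimal permutation while keeping it $(U,D)$-minimal. We give it in Section~\ref{sec:runs}, where the proof of Theorem~\ref{thm:main} is completed. No result of~\cite{PPT} is used.

Section~\ref{sec:consequences} collects by-products that are not needed for the proof. It was observed in~\cite[Sect.~4]{PPT} that Theorem~\ref{thm:main} fails for $U=D=\{j\}$ and the transposition $(j-1\;\;j+1)$. We show in particular that this is essentially the only obstruction.

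\begin{theorem}\label{thm:overlap}
For arbitrary $U,D\subseteq\{2,\dots,n-1\}$ and $\pi\in\fS_n$, these two properties are equivalent:
\begin{itemize}
\item some reduced word for $\pi$ is accepted by $\aP(U,D)$,
\item $\pi$ is $(U,D)$-minimal and has no subword $kji$ with $i<j<k$ and $j\in U\cap D$.
\end{itemize}
\end{theorem}

\section{Automata and prefixes}\label{sec:automata}

\subsection{Reduced words, subwords, and automata}\label{subsec:definitions}

We write permutations in one-line notation $\pi=\pi_1\cdots\pi_n$ and set $s_q=(q\;\;q+1)$, so that $\pi s_q$ is obtained from $\pi$ by exchanging the entries in positions $q$ and $q+1$. As the length of a permutation is its number of inversions, a word in $s_1,\dots,s_{n-1}$ is \defn{reduced} exactly when each of its letters, applied in turn starting from the identity, replaces two neighboring entries $ab$ with $a<b$ by $ba$. The empty word and the whole word both count as prefixes.

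The letters $i,j,k$ always stand for values with $i<j<k$, and subwords need not be contiguous. For a given $j$, a permutation \defn{avoids} $jki$ if it has no such subword for any $i$ and $k$, and likewise for $kij$. An exchange of two neighboring entries preserves the relative order of every other pair. Hence:
\begin{equation}\label{eq:obs}\tag{$*$}
\parbox{.85\textwidth}{\itshape a subword created or destroyed by the exchange of two neighboring entries has these two entries as consecutive letters.}
\end{equation}

We now recall the automata of~\cite{PPT}, unfolding their recursive definition. They have \defn{healthy} states $H_p$, \defn{ill} states $I_p$ and \defn{dead} states $X_p$, where $j\le p\le n$ for $\aU(j)$ and $1\le p\le j$ for $\aD(j)$. Both start at $H_j$ and read words from left to right, with transitions
\begin{align*}
\aU(j):&\qquad H_p\xrightarrow{\;s_p\;}H_{p+1}, & H_p&\xrightarrow{\;s_{p-1}\;}I_p, & I_p&\xrightarrow{\;s_p\;}X_p,\\
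\aD(j):&\qquad H_p\xrightarrow{\;s_{p-1}\;}H_{p-1}, & H_p&\xrightarrow{\;s_p\;}I_p, & I_p&\xrightarrow{\;s_{p-1}\;}X_p.
\end{align*}
The arrows labeled $s_0$ or $s_n$ are omitted together with their targets, and every transition not listed is a loop. In particular, a dead state is never left. A word is \defn{accepted} if it does not end at a dead state.

\subsection{Behavior under right multiplication}

Fix $j\in\{2,\dots,n-1\}$. Given $\sigma\in\fS_n$, let $p$ be the \emph{last position such that $\sigma_p\le j$}. Then $p\ge j$, and we associate with $\sigma$ the state of $\aU(j)$
\[
\st(\sigma)=\begin{cases}H_p&\text{if }\sigma_p=j,\\ I_p&\text{if }\sigma_p<j.\end{cases}
\]

\begin{lemma}\label{lem:state}
Suppose that $\sigma$ avoids $jki$ and that $\sigma_q<\sigma_{q+1}$. In $\aU(j)$, the letter $s_q$ leads from $\st(\sigma)$ to $\st(\sigma s_q)$ if $\sigma s_q$ avoids $jki$, and to a dead state otherwise.
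\end{lemma}

\begin{proof}
Let $p$ be as above, and put $a=\sigma_q$ and $b=\sigma_{q+1}$. If $\sigma s_q$ has a subword $jki$, then $ki=ba$ by~\eqref{eq:obs}. Thus $a<j<b$, and $j$ lies to the left of $a$. Since $\sigma$ avoids $jki$, no entry smaller than $j$ comes after $b$ in $\sigma$, so that $q=p$. Therefore $\sigma s_q$ avoids $jki$ in all but the first of the following cases.
\begin{itemize}
\item If $q=p$ and $a<j$, then by the choice of $p$ we have $b>j$, and $j$ lies to the left of $a$. So $\sigma s_q$ has the forbidden subword $jba$, and $s_p$ does lead from $\st(\sigma)=I_p$ to $X_p$.
\item If $q=p$ and $a=j$, then $j$ moves to position $p+1$, and $s_p$ does lead from $\st(\sigma)=H_p$ to $\st(\sigma s_q)=H_{p+1}$.
\item If $q=p-1$, then $a<b\le j$ and $a$ moves to position $p$. So $\st(\sigma s_q)=I_p$, and $s_{p-1}$ does lead from both $H_p$ and $I_p$ to $I_p$.
\item Otherwise $p$ and $\sigma_p$ are unchanged, and $s_q$ is a loop at both $H_p$ and $I_p$.\qedhere
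\end{itemize}
\end{proof}

\begin{example}
Take $j=2$. The reduced word $s_2s_1s_3s_2s_3$ visits the following permutations and states of $\aU(2)$, where the last entry that is at most $2$ is underlined:
\[
\begin{array}{cccccc}
1\underline{2}34&13\underline{2}4&31\underline{2}4&314\underline{2}&341\underline{2}&342\underline{1}\\
H_2&H_3&H_3&H_4&H_4&I_4
\end{array}
\]
The reduced word $s_1s_2s_1s_3s_2$ for the same permutation $3421$ dies at its second letter, just when it reaches $2314$ and creates the subword $231$.
\end{example}

\subsection{Proof of Proposition~\ref{prop:prefixes}}

\begin{proof}
The identity avoids $jki$, and $\st(\mathrm{id})=H_j$ is the initial state. By Lemma~\ref{lem:state}, while $\aU(j)$ reads a reduced word, its state is $\st(\sigma)$ for the current prefix $\sigma$, until the first prefix containing $jki$, at which it dies. So $\aU(j)$ accepts a reduced word exactly when all its prefixes avoid $jki$.

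Reversing the one-line notation and replacing each value $v$ by $n+1-v$ is an automorphism of $\fS_n$ which sends $s_q$ to $s_{n-q}$. It turns $\aD(j)$ into $\aU(j')$ for $j'=n+1-j$, and the subwords $kij$ into the subwords $j'k'i'$ with $i'<j'<k'$. So $\aD(j)$ accepts a reduced word exactly when all its prefixes avoid $kij$. It remains to combine these statements for $j\in U$ and $j\in D$.
\end{proof}

\begin{remark}
We also see that every reduced word for $\pi$ accepted by $\aU(j)$ ends at $\st(\pi)$. That this state depends only on $\pi$ is proved in~\cite[Sect.~3.1]{PPT}, where it is located by counting inversions. The idea of looking at the two entries exchanged by the fatal letter appears in~\cite[Sect.~2.3]{PPT}.
\end{remark}

\section{Decreasing runs}\label{sec:runs}

\subsection{Undoing a descent}

A \defn{run} of a permutation is a maximal decreasing sequence $x_1>\dots>x_r$ of entries in consecutive positions. By maximality, the entry just before the run is smaller than $x_1$, and the entry just after it is larger than $x_r$, whenever these entries exist.

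\begin{lemma}\label{lem:run}
Let $x_1>\dots>x_r$ be a run of a $(U,D)$-minimal permutation $\pi$, and let $1\le t<r$ satisfy
\begin{enumerate}[\rm(a)]
\item $t=1$ or $x_t\notin D$,
\item $t+1=r$ or $x_{t+1}\notin U$.
\end{enumerate}
Then exchanging $x_t$ and $x_{t+1}$ in $\pi$ gives a $(U,D)$-minimal permutation.
\end{lemma}

\begin{proof}
Suppose that the exchange creates a forbidden subword. By~\eqref{eq:obs}, two consecutive letters of this subword form the increasing pair $x_{t+1}x_t$.
\begin{itemize}
\item If the subword is $jki$ with $j\in U$, then $jk=x_{t+1}x_t$, so $j=x_r$ by~(b). Hence $i$ lies to the right of the run. The entry $k'$ just after the run is larger than $j$, and $\pi$ contains $jk'i$.
\item If the subword is $kij$ with $j\in D$, then $ij=x_{t+1}x_t$, so $j=x_1$ by~(a). Hence $k$ lies to the left of the run. The entry $i'$ just before the run is smaller than $j$, and $\pi$ contains $ki'j$.
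\end{itemize}
Either way, $\pi$ itself has a forbidden subword, which is a contradiction.
\end{proof}

\begin{example}\label{exm:run}
Let $U=\{2\}$, $D=\{4\}$ and $\pi=54213$. In the run $5421$, conditions (a) and (b) hold for $t=1$ and $t=3$, which give the $(U,D)$-minimal permutations $45213$ and $54123$. Both conditions fail for $t=2$, which gives $52413$, with forbidden subwords $241$ and $524$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

We can now prove the main theorem, and with it Theorem~\ref{thm:single}.

\begin{restated}
If $U,D\subseteq\{2,\dots,n-1\}$ are disjoint and $\pi\in\fS_n$, then these two properties are equivalent:
\begin{itemize}
\item some reduced word for $\pi$ is accepted by $\aP(U,D)$,
\item $\pi$ is $(U,D)$-minimal.
\end{itemize}
\end{restated}

\begin{proof}
By Proposition~\ref{prop:prefixes}, the first property says that $\pi$ has a reduced word all of whose prefixes are $(U,D)$-minimal. This implies the second one, as the whole word is a prefix.

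Conversely, let $\pi$ be $(U,D)$-minimal. We build such a word by induction on the length, using the empty word for the identity. If $\pi$ is not the identity, it has a run $x_1>\dots>x_r$ with $r\ge2$. Take the largest $t<r$ satisfying~(a); it exists because $t=1$ does. Then either $t+1=r$, or $x_{t+1}\in D$ and thus $x_{t+1}\notin U$. So (b) holds too. If $q$ is the position of $x_t$, then $\pi s_q$ is shorter than $\pi$, and is $(U,D)$-minimal by Lemma~\ref{lem:run}. Appending $s_q$ to the word built for $\pi s_q$ gives the required word for $\pi$.
\end{proof}

\section{Further consequences}\label{sec:consequences}

\subsection{The last letter of an accepted word}

The rule of Lemma~\ref{lem:run} loses nothing: applied repeatedly in all possible ways, it produces all accepted reduced words, from right to left.

\begin{corollary}
Let $U$ and $D$ be disjoint, let $x_1>\dots>x_r$ be a run of a $(U,D)$-minimal permutation $\pi$, and let $q$ be the position of $x_t$, where $t<r$. Then $\pi$ has a reduced word ending with $s_q$ and accepted by $\aP(U,D)$ if and only if {\rm(a)} and {\rm(b)} hold.
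\end{corollary}

\begin{proof}
By Proposition~\ref{prop:prefixes} and Theorem~\ref{thm:main}, such a word exists exactly when $\pi s_q$ is $(U,D)$-minimal. Conditions (a) and (b) are sufficient for this by Lemma~\ref{lem:run}. If (a) fails, then $x_{t-1}x_{t+1}x_t$ is a forbidden subword of $\pi s_q$, and if (b) fails, then $x_{t+1}x_tx_{t+2}$ is one.
\end{proof}

\subsection{A sorting procedure}

For disjoint $U$ and $D$, the proof of Theorem~\ref{thm:main} gives a permutree sorting algorithm in the sense of~\cite[Sect.~4.4]{PPT}, which keeps no record of the automata and never updates $U$ or $D$. As long as $\pi$ is not the identity, take its leftmost run $x_1>\dots>x_r$ with $r\ge 2$, and the largest $t<r$ satisfying~(a). If $x_tx_{t+1}$ are the letters $ki$ of a forbidden subword, stop and report failure. Otherwise, exchange them.

\begin{corollary}
This procedure reaches the identity if and only if $\pi$ is $(U,D)$-minimal. In that case it visits only $(U,D)$-minimal permutations, and its exchanges, read backwards, form a reduced word for $\pi$ accepted by $\aP(U,D)$.
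\end{corollary}

\begin{proof}
On a $(U,D)$-minimal permutation, the procedure follows the proof of Theorem~\ref{thm:main} and never meets a forbidden subword. On any other permutation, \eqref{eq:obs} shows that undoing a descent can destroy a forbidden subword only by exchanging its letters $ki$. The procedure never does so, and thus never reaches the identity.
\end{proof}

\begin{example}
With the data of Example~\ref{exm:run}, the procedure gives
\[
54213\to54123\to45123\to41523\to14523\to14253\to12453\to12435\to12345.
\]
The resulting word $s_3s_4s_2s_3s_1s_2s_1s_3$ ends at the state $I_4$ of $\aU(2)$ and at the state $I_1$ of $\aD(4)$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:overlap}}

Neither Proposition~\ref{prop:prefixes} nor Lemma~\ref{lem:run} assumes that $U$ and $D$ are disjoint, so little remains to be done.

\begin{proof}
Suppose that $\aP(U,D)$ accepts a reduced word for $\pi$. All its prefixes, including $\pi$, are then $(U,D)$-minimal. If $\pi$ contained $kji$ with $j\in U\cap D$, some letter of the word would replace neighboring entries $ik$ by $ki$. The prefix ending with this letter would contain $jki$ or $kij$, according to the side on which $j$ lies, and both are forbidden.

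For the converse, repeat the induction in the proof of Theorem~\ref{thm:main}, assuming in addition that $\pi$ has no subword $kji$ with $j\in U\cap D$. This assumption passes from $\pi$ to $\pi s_q$, since undoing a descent creates no decreasing subword. Disjointness was used only to know that $x_{t+1}\notin U\cap D$ when $t+1<r$. This now holds because $x_tx_{t+1}x_{t+2}$ is a decreasing subword of $\pi$.
\end{proof}

\end{document}
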